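\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\FF}{{\mathbb F}}\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fA}{{\mathfrak A}}\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bG}{{\mathbf G}}\newcommand{\bH}{{\mathbf H}}
\newcommand{\bT}{{\mathbf T}}\newcommand{\bS}{{\mathbf S}}
\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GaL}{\operatorname{\Gamma L}}
\newcommand{\la}{\lambda}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}

\begin{document}

\title[Positive heights and nilpotency class]{Characters of positive height and\\ the nilpotency class of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

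\begin{abstract}
We show that the nilpotency class of a Sylow $\ell$-subgroup of a finite group
is bounded by a polynomial, independent of $\ell$, in the number of characters
of positive height in the principal $\ell$-block. The derived length is
therefore at most logarithmic in this number. Both bounds are best possible up
to the value of the constants.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove a quantitative form of Brauer's height zero conjecture
(BHZ) for the principal blocks of all finite groups:

\begin{thmA}
 There is an absolute constant $C$ with the following property. Let $G$ be a
 finite group, $\ell$ a prime and $D$ a Sylow $\ell$-subgroup of $G$. Suppose
 that the principal $\ell$-block of $G$ has $n\ge1$ irreducible characters of
 positive height. Then
 \begin{enumerate}
  \item[\rm(a)] $D$ has nilpotency class at most $Cn^C$;
  \item[\rm(b)] $[D,D]$ has exponent at most $\ell^{Cn^C}$;
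  \item[\rm(c)] $D$ has derived length at most $C\log_2(2n)$.
 \end{enumerate}
\end{thmA}

For $n=0$, (BHZ) says that $D$ is abelian. Kessar and Malle proved that abelian
defect forces height zero \cite{KM13}, and the converse for quasi-simple groups
\cite{KM17}. The converse was then obtained for principal blocks in \cite{MN21}
and in general in \cite{Ru,MNST}. We use (BHZ), and the classification of
finite simple groups.

The closest earlier results concern the derived length. Cossey, Lewis,
Schaeffer Fry and Tong-Viet \cite{CLST} bound it in terms of the number of all
irreducible characters of $G$ of degree divisible by $\ell$. For blocks of
$\ell$-solvable groups they give a bound that is linear in the number of
characters of positive height; see also \cite{Cos}. The case of a single
character is studied in \cite{GGL,JZ}. We know of no previous bound for the
class.

Kov\'acs and Leedham-Green \cite{KLG} constructed groups of order $\ell^\ell$
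and class $\ell-1$ with fewer than $\ell^3$ conjugacy classes and derived
length about $\log_2\ell$. So (a) and~(c) can be improved only in the value of
$C$, which we do not compute. The order of $[D,D]$ cannot be bounded at all:
for any power $q$ of $\ell$, the Heisenberg group over $\FF_q$ extended by
$\FF_q^\times$, acting regularly on the non-trivial central elements, has $n=1$.

Our result has two limitations. We do not know whether it extends to
non-principal blocks. Moreover, Moret\'o \cite{Mo} conjectures a logarithmic
bound for the derived length in terms of the number of \emph{distinct} heights;
this is open even for $\ell$-groups, and we do not prove it.

In Section~\ref{sec:normal} we bound the number of chief factors of $G$ that
matter. It remains to control the action of $D$ on a single chief factor. This
cannot be done by a naive induction: in $\FF_{\ell^\ell}\rtimes(K\rtimes C_\ell)$,
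with $K$ the group of elements of norm one, the normal subgroup
$\FF_{\ell^\ell}$ raises the class from $1$ to $\ell$ but contributes no
character of positive height. Almost simple groups are treated in
Section~\ref{sec:simple}, permutation groups and linear groups in
Section~\ref{sec:linear}, and the Main Theorem is proved in
Section~\ref{sec:proof}.

\section{Positive height and normal subgroups}\label{sec:normal}

Throughout, $B_0(G)$ is the principal $\ell$-block of $G$ and $k_+(G)$ is the
number of $\chi\in\Irr(B_0(G))$ with $\ell\mid\chi(1)$. The letter $C$ denotes
absolute constants, not always the same. We write $x\prec n$ for
$x\le C(n+1)^C$, and $[Q,{}_cD]$ for $[Q,D,\ldots,D]$ with $c$ entries $D$.
Logarithms are to base~2.

\subsection{Covering the principal block}

\begin{lem}\label{lem:cover}
 Let $N\unlhd G$.
 \begin{enumerate}
  \item[\rm(a)] Each $\theta\in\Irr(B_0(N))$ lies below a character in $B_0(G)$.
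   So at most $k_+(G)$ orbits of such $\theta$ satisfy
   $\ell\mid\theta(1)|G:G_\theta|$.
  \item[\rm(b)] We have $k_+(G/N)\le k_+(G)$. If $C_G(Q)\le N$ for a Sylow
   $\ell$-subgroup $Q$ of $N$, then $\Irr(G/N)\subseteq\Irr(B_0(G))$.
  \item[\rm(c)] If two characters in the same block of a subgroup induce
   irreducibly to $G$, then the induced characters lie in the same block.
  \item[\rm(d)] The number of $G$-classes of $\ell$-elements in $N$ is at most
   the number of $G$-orbits on $\Irr(B_0(N))$.
 \end{enumerate}
\end{lem}

\begin{proof}
For (a)--(c) see \cite[9.4, 9.19, 9.20, 6.2]{Na98}. For~(d), given such a
class, take the characteristic function of the set of elements of $N$ whose
$\ell$-part lies in it, and project onto the span of $\Irr(B_0(N))$. The
projection is $G$-invariant, and it is non-zero as it involves $1_N$. By
Brauer's second main theorem, the projections for different classes have
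disjoint supports.
\end{proof}

We need (BHZ) in its projective form. This was conjectured in \cite{MN17}, and
Sambale \cite{Sa} showed that it follows from (BHZ):
\emph{if $B$ is a block with defect group $D$, $Z$ is a central
$\ell$-subgroup, and all characters of $B$ above some $\nu\in\Irr(Z)$ have
height zero, then $D/Z$ is abelian.} The next proof deduces from it a block
version of the theorem of Navarro and Tiep \cite{NT}, by the method of
\cite{NS,Ri}.

\begin{prop}\label{prop:GW}
 Let $N\unlhd G$, and suppose that $G/N$ has non-abelian Sylow
 $\ell$-subgroups. Then $N$ contains at most $k_+(G)$ classes of
 $\ell$-elements of $G$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cover}(d) it suffices to find a character of positive height
in $B_0(G)$ above each $\theta\in\Irr(B_0(N))$. Suppose there is none, and set
$T=G_\theta$. Let $\psi\in\Irr(T)$ be the Clifford correspondent of a character
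of $B_0(G)$ above $\theta$. Then $\ell\nmid|G:T|$, and by
Lemma~\ref{lem:cover}(c) all characters above $\theta$ in the block of $\psi$
have $\ell'$-degree.

By \cite[Thm.~5.6]{Na18} there is a central extension $\hat T$ of $T$ by a
finite group $Z$, containing $N$ as a normal subgroup, such that $\theta$
extends to some $\hat\theta\in\Irr(\hat T)$. The characters of $T$ above
$\theta$ are the $\hat\theta\eta$, with $\eta\in\Irr(\hat T/N)$ above a fixed
$\nu\in\Irr(Z)$. Let $K$ be the class of $x\in\hat T$ and $\bar K$ the class of
$xN$. Then
$$\frac{|K|(\hat\theta\eta)(x)}{(\hat\theta\eta)(1)}
 =\frac{|K\cap xN|\,\hat\theta(x)}{\theta(1)}\cdot\frac{|\bar K|\,\eta(xN)}{\eta(1)}.$$
The first factor on the right is a central character value for the preimage of
$C_{\hat T/N}(xN)$, so an algebraic integer. Hence, if $\eta,\eta'$ lie in the
same block, then $\hat\theta\eta,\hat\theta\eta'$ lie in the same block of
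$\hat T$, and so of $T$, as $Z$ is central. Write $\psi=\hat\theta\eta$. The
block of $\eta$ has maximal defect, and all of its characters above
$\nu|_{O_\ell(Z)}$ have height zero. Thus $T/N$ has abelian Sylow
$\ell$-subgroups, a contradiction.
\end{proof}

Let $V$ be an abelian normal $\ell$-subgroup of $G$ and $H=G/C_G(V)$. Call
$\la\in\Irr(V)$ \emph{good} if $H_\la$ has $\ell'$-index in $H$ and has a
normal Sylow $\ell$-subgroup, and \emph{bad} otherwise.

\begin{lem}\label{lem:good}
 The group $H$ has at most $k_+(G)$ irreducible characters of degree divisible
 by $\ell$, and at most $k_+(G)$ orbits of bad elements on $\Irr(V)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:cover}(b). For the second, suppose
that all characters of $B_0(G)$ above $\la$ have $\ell'$-degree. We show that
$\la$ is good. By Clifford theory $T=G_\la$ has $\ell'$-index and has a
character of $\ell'$-degree above $\la$. So $\la$ extends to a Sylow
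$\ell$-subgroup, and hence to a linear character $\hat\la$ of $T$ of
$\ell$-power order \cite[Thm.~6.26]{Is}. The irreducible character $\hat\la^G$
has non-zero sum over the $\ell$-regular elements, so it lies in $B_0(G)$.
For $\mu\in\Irr(H_\la)$, Lemma~\ref{lem:cover}(b) gives
$\mu\in\Irr(B_0(T))$, and so $\hat\la\mu\in\Irr(B_0(T))$. Therefore
$(\hat\la\mu)^G$ lies in $B_0(G)$, and $\ell\nmid\mu(1)$. Now apply the
It\^o--Michler theorem to $H_\la$.
\end{proof}

\subsection{Semilinear maps}
The following observation is used for both kinds of chief factors.

\begin{lem}\label{lem:field}
 Let $r$ be a power of $\ell$ and $M\le\GL_d(r)$. Let $\sigma\in\GaL_d(r)$
 normalise $M$ and induce an automorphism of order $u$ on $\FF_r$. If at most
 $N$ classes of $M$ are not $\sigma$-stable, then each $\ell'$-element of $M$
 has order at most $\max\{r^{d/u},\,2(d!\,N)^2\}$.
\end{lem}

\begin{proof}
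Let $g\in M$ have $\ell'$-order $m$. If its characteristic polynomial is
defined over the fixed field of $\sigma$, then $m\le r^{d/u}$. Otherwise no
generator of $\langle g\rangle$ has its characteristic polynomial over that
field, so none lies in a $\sigma$-stable class. The stabiliser in
$(\ZZ/m)^\times$ of the multiset of eigenvalues of $g$ permutes these
faithfully, so has order at most $d!$. Hence $\varphi(m)\le d!\,N$, and
$m\le2\varphi(m)^2$.
\end{proof}

\section{Almost simple groups}\label{sec:simple}

In this section $A$ is almost simple, with socle $S$ of order divisible by
$\ell$. Let $P$ be a Sylow $\ell$-subgroup of $A$ and $Q=P\cap S$. We write
$n(A)$ for the number of $A$-orbits of $\theta\in\Irr(B_0(S))$ with
$\ell\mid\theta(1)|A:A_\theta|$. We write $c(A)$ for the least $c\ge1$ such
that $[Q,{}_cP]=1$ and $[P,P]\cap Q$ has exponent at most $\ell^c$. Our aim is
to show that $c(A)\prec n(A)$. As $c(A)\le\log_\ell|Q|$, we may ignore any
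finite set of groups $S$. For $S$ of Lie type, $\rho$ denotes the rank of the
ambient algebraic group.

\subsection{Symmetric and alternating groups}

\begin{lem}\label{lem:sym}
 Let $m\ge\ell$. Let $n$ be the number of irreducible characters of $\fS_m$ of
 degree divisible by $\ell$, or the number of $\fS_m$-orbits of such characters
 of $\fA_m$. Then $m\prec n$. If $m\ge\ell^2$, this remains true when only
 characters in the principal block are counted.
\end{lem}

\begin{proof}
We may assume that $m$ is large. Put $w=\lfloor m/\ell\rfloor$. By the hook
formula (see \cite{Ol}), $\ell\mid\chi^\la(1)$ if $\la\vdash m$ has
$\ell$-weight less than $w$. If $\la$ has weight $w$ and $\ell$-quotient
$(\la_1,\ldots,\la_\ell)$, then $\chi^\la(1)$ has the same $\ell$-part as
$$\frac{w!}{|\la_1|!\cdots|\la_\ell|!}\,\prod_i\chi^{\la_i}(1).$$

Let $m\ge\ell^2$, so that $m<w(w+1)$, and take the $\ell$-core of the principal
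block. For odd $\ell$ let $\ell^s\le w<\ell^{s+1}$, and take any quotient with
sizes $(\ell^s-1,1,w-\ell^s,0,\ldots,0)$. The multinomial coefficient is
divisible by $\ell^s$, and there are at least $(w-1)/2$ choices. For $\ell=2$
take $\la_2=(2,1)$ and any $\la_1\vdash w-3$. These partitions are not
self-conjugate.

Let $m<\ell^2$. For $5\le j\le\ell/2$, divide $m-(w-1)\ell<2\ell$ into $j$
parts which are as equal as possible. All hooks have length less than $\ell$,
so we obtain at least $\ell/2-5$ cores of partitions of $m$ of weight $w-1$.

In all cases the constituents of the restrictions to $\fA_m$ still have degree
divisible by $\ell$, and at most two partitions give the same orbit.
\end{proof}

\subsection{The defining characteristic}

\begin{lem}\label{lem:rank}
 Let $S$ be of Lie type in characteristic $\ell$, and let $n$ be the number of
 $\Aut(S)$-orbits of characters of positive height in $B_0(S)$. Then
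 $\rho\prec n$.
\end{lem}

\begin{proof}
We may assume $\rho>8$. Then $S$ has at least $\rho$ unipotent characters, and
these lie in $\Aut(S)$-orbits of length at most two \cite[Thm.~2.5]{Ma08}. All
but boundedly many have degree divisible by $\ell$ \cite[Thm.~6.8]{Ma07}. The
Steinberg character is the only irreducible character of $S$ outside $B_0(S)$
\cite{Hu}.
\end{proof}

\begin{prop}\label{prop:def}
 If $S$ is of Lie type in characteristic $\ell$, then $c(A)\prec n(A)$.
\end{prop}

\begin{proof}
Write $n=n(A)$, so $\rho\prec n$. The lower exponent-$\ell$ central series of
$Q$ has length at most $C\rho$, and each factor is an $\FF_\ell[P/Q]$-module.
Thus $c(A)\le C\rho\,|P:Q|$, and it suffices to bound $|P:Q|$.

The field automorphisms which centralise the group of outer diagonal
automorphisms form a cyclic normal subgroup of $\Out(S)$ of index at most
$C\rho^2$ (see \cite[Thm.~2.5.12]{GLS}). Let the field automorphism $\sigma$,
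of order $u$, generate the Sylow $\ell$-subgroup of its intersection with
$A/S$. Then $|P:Q|\le C\rho^2u$. The adjoint representation embeds $S$ in
$\GL_d(r)$, where $d\le C\rho^2$ and $\FF_r$ is the field of definition of the
matrix entries. Here $\sigma$ is induced by an automorphism of $\FF_r$ of
order $u\le\log r$.

A character of $S$ which is not $\sigma$-stable lies in $B_0(S)$, and its
$A$-orbit has length divisible by $\ell$. By Brauer's permutation lemma, at
most $N=n|\Out(S)|\le C\rho n\log r$ classes of $S$ are not $\sigma$-stable.
For large $r$, a maximally split torus of $S$ has an element of order at least
$r^{1/4}$. So Lemma~\ref{lem:field} gives $u\le4d$ or
$r^{1/4}\le2(d!\,N)^2$. In the second case $\log r\prec n$. Either way
$u\prec n$.
\end{proof}

\subsection{Non-defining characteristic}
Now let $S=\bG^F/Z(\bG^F)$, where $\bG$ is simple and simply connected of
characteristic $p\ne\ell$, with Weyl group $W$. Assume first that $F$ is a
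Frobenius map for an $\FF_q$-structure. Let $e$ be the order of $q$ modulo
$\ell$, or modulo~4 if $\ell=2$, and let $\ell^a=\Phi_e(q)_\ell$. Let $\bS$ be
a Sylow $\Phi_e$-torus, $W_e=N_{\bG^F}(\bS)/C_{\bG^F}(\bS)$ and
$U=O_\ell(\bS^F)$. We use the following facts (see \cite{BM}, \cite{BMM} and
\cite[\S25]{MT}).
\begin{enumerate}
 \item[(S1)] The group $U$ is homocyclic of exponent $\ell^a$. Its rank
  $m\le\rho$ depends only on $e$ and the type of $(\bG,F)$. Its index in a
  Sylow $\ell$-subgroup of $\bG^F$ is at most $\ell^\rho$.
 \item[(S2)] If $a\ge2$, then $W_e$ acts faithfully on $\Omega_2(U)$.
 \item[(S3)] If $\ell\nmid|W_e|$, then $\ell$ is odd and prime to
  $|Z(\bG^F)|$, there is no graph automorphism of order $\ell$, and $U$ is a
  Sylow $\ell$-subgroup.
\end{enumerate}
For (S2), note that the cocharacter lattice $Y$ of $\bS$ is a
$\ZZ[\zeta_e]$-module. Then $U$ is the reduction modulo $\ell^a$ of the faithful
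$W_e$-lattice $Y\otimes_{\ZZ[\zeta_e]}\ZZ_\ell$, and Minkowski's lemma applies.
For the last part of (S3), note that a factor $\Phi_{e\ell^i}$, $i\ge1$, of the
order polynomial forces $\ell$ to divide a degree of the reflection group
$W_e$.

\begin{prop}\label{prop:weyl}
 If $\ell$ divides $|W_e|$, then $\log_\ell|Q|\prec n(A)$.
\end{prop}

\begin{proof}
Write $n=n(A)$. By (S1) we have $\log_\ell|Q|\le(a+1)\rho$, so we must bound
$\rho$ and $a$.

To bound $\rho$ we may assume it is large, so that $\bG$ is classical. Then
$W_e$ is $G(k,1,w)$ or $G(k,2,w)$ with $k\mid2e$ and $\rho\le2e(w+1)$. If
$\ell$ is odd then $w\ge\ell>e$, and if $\ell=2$ then $e\le2$. Thus
$\rho\prec w$. The unipotent characters in the $e$-Harish-Chandra series of the
trivial character lie in the principal block \cite[Thm.~A]{En}. They are
labelled by $\Irr(W_e)$, and the $\ell$-part of the degree of the label divides
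the degree of the character \cite[Lemma~2.9]{KM17}. They are characters of $S$
and lie in $\Aut(S)$-orbits of length at most two. Since $\fS_w$ is a quotient
of $W_e$, Lemma~\ref{lem:sym} gives $w\prec n$, and so $\rho\prec n$.

To bound $a$, let $\bH$ be the simply connected cover of the dual group
$\bG^*$. It has the same $W$, $e$, $a$, $m$ and $W_e$ as $\bG$, and we now let
$\bS$ and $U$ refer to $\bH$. Choose an $\ell$-element $y\in N_{\bH^F}(\bS)$
with non-trivial image in $W_e$, and a Sylow $\ell$-subgroup $R\ge U\langle
y\rangle$ of $\bH^F$. Let $2\le i\le a$. By (S2), $y$ fixes at most
$\ell^{im-i+1}$ elements of $\Omega_i(U)$. So by (S1),
$$|\Omega_i(Z(R))|\le\ell^{\rho+im-i+1}.$$
Each class of $\bH^F$ meets $U$ in at most $|W|$ elements, and $U$ has at least
$\ell^{im}/2$ elements of order $\ell^i$. Hence there is $i_0\le C\rho^2$ such
that, for $i_0\le i\le a$, some $v\in U$ of order $\ell^i$ is not conjugate
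into $Z(R)$.

Let $\ell^z=|Z(\bH^F)|_\ell$, so $z\le\rho+1$. If $i+z\le a$, write
$v=\tilde t^{\,\ell^z}$ with $\tilde t\in U$, and let $t$ be the image of
$\tilde t$ in $\bG^{*F}$. If a Sylow $\ell$-subgroup of $\bH^F$ centralised
$\tilde t$ modulo the centre, it would centralise $v$. So the class of $t$ in
$\bG^{*F}$ has size divisible by $\ell$. The order of $t$ lies between $\ell^i$
and $\ell^{i+z}$.

Let $(\bT,\vartheta)$ be dual to a pair $(\bT^*,t)$, with $\bT^*$ an
$F$-stable maximal torus containing $t$. Let $\gamma$ be the characteristic
function of the $\ell$-regular elements of $\bG^F$. Since $\gamma$ depends only
on semisimple parts, \cite[Cor.~12.7]{DM} gives
$$\langle R_\bT^\bG(\vartheta),\gamma\rangle
 =\langle\vartheta,\gamma|_{\bT^F}\rangle=1/|\bT^F|_\ell\ne0 .$$
So some constituent $\chi$ of $R_\bT^\bG(\vartheta)$ lies in $B_0(\bG^F)$
(compare \cite{Hi}). As $t$ lies in the image of $\bH^F$, the character $\chi$
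is trivial on $Z(\bG^F)$ \cite[Lemma~4.4]{NT}. By Jordan decomposition
\c{}\cite{Lu}, $\chi(1)$ is divisible by $|\bG^{*F}:C_{\bG^{*F}}(t)|_{p'}$, hence by
$\ell$.

The order of $\vartheta$, which is that of $t$, is determined by $\chi$ and is
preserved by automorphisms. Letting $i$ vary we find
$n\ge(a-z-i_0)/(z+1)$, so $a\prec n$.
\end{proof}

\begin{prop}\label{prop:abel}
 If $\ell$ does not divide $|W_e|$, then $c(A)\le n(A)+1$.
\end{prop}

\begin{proof}
By (S3), $Q$ is homocyclic of rank $m$ and exponent $\ell^a$. After conjugating
$A$ we may assume that $P=Q\langle\sigma\rangle$ for a field automorphism
$\sigma$ of order $\ell^b$, and that $Q$ contains a Sylow $\ell$-subgroup of
$C_S(\sigma)$. For $0\le j\le b$, the group $C_S(\sigma^{\ell^j})$ is of the
same type over the subfield of index $\ell^{b-j}$, and $e$ is unchanged. So its
Sylow $\ell$-subgroups are homocyclic of rank $m$ and exponent $\ell^{a-b+j}$,
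with $a>b$. Hence $\sigma\equiv1\pmod{\ell^{a-b}}$ on $Q$, and
$$C_Q(\sigma^{\ell^j})=\Omega_{a-b+j}(Q)\qquad(0\le j\le b).$$
In particular $c(A)\le b+1$.

Let $A_0$ be the group of inner-diagonal automorphisms in $A$. Then
$\ell\nmid|A_0:S|$, and $\sigma$ generates a normal Sylow $\ell$-subgroup of
$A/A_0$. By Burnside's fusion theorem, the $A_0$-class of $x\in Q$ meets $Q$ in
a set of $\ell'$-size. So this class is stable under a power of $\sigma$
exactly when that power fixes one of its elements in $Q$. If $x$ has order
$\ell^{a-b+j}$, its $A_0$-class thus lies in a $\langle\sigma\rangle$-orbit of
length $\ell^j$.

The span of $\Irr(B_0(S))$ has a second basis permuted by $A$, indexed by the
classes of pairs $(x,\phi)$ with $x$ an $\ell$-element and
$\phi\in\IBr(B_0(C_S(x)))$. Taking $A_0$-invariants and using that
$\langle\sigma\rangle$ is cyclic, we see that the sets of $A_0$-orbits on the
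two bases are isomorphic $\langle\sigma\rangle$-sets. The pairs $(x,1)$ now
show that for each $1\le j\le b$ some $\theta\in\Irr(B_0(S))$ has
$|A:A_\theta|_\ell=\ell^j$. So $b\le n(A)$.
\end{proof}

\begin{thm}\label{thm:simple}
 For every almost simple group $A$ as above, $c(A)\prec n(A)$.
\end{thm}

\begin{proof}
Let $S=\fA_m$ with $m>6$. If $m<\ell^2$ then $P$ is abelian. Otherwise
$c(A)\le m\prec n(A)$ by Lemma~\ref{lem:sym}. By the preceding propositions,
only the Suzuki and Ree groups in non-defining characteristic remain. Let $r$
be the size of their field.

For ${}^2G_2(r)$ and $\ell=2$ we have $|Q|=8$. For ${}^2F_4(r)$ and $\ell=3$,
the maximal torus $C_{r+1}^2$, with automiser $\GL_2(3)$, satisfies (S1) and
(S2). So the bound for $a$ in Proposition~\ref{prop:weyl} applies to it. In all
other cases $\ell$ is odd and $Q$ is homocyclic of exponent $(r^e-1)_\ell$,
where $e$ is the order of $r$ modulo $\ell$, and of rank depending only on $e$
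and the type. Then the proof of Proposition~\ref{prop:abel} applies unchanged.
\end{proof}

\section{Permutation groups and linear groups}\label{sec:linear}

We call an orbit or a character \emph{singular} if its length or its degree is
divisible by $\ell$. Let $S$ be a non-abelian composition factor of a group $H$
with at most $n$ singular irreducible characters. The characters
$\theta\times1\times\cdots\times1$ of a chief factor show that $S$ has at most
$n$ orbits of singular characters under $\Aut(S)$. So Lemmas~\ref{lem:sym}
and~\ref{lem:rank} give:
\begin{enumerate}
 \item[$(*)$] If $S=\fA_m$ with $m\ge\ell$, then $m\prec n$. If $S$ is of Lie
  type in characteristic $\ell$, then $\rho\prec n$.
\end{enumerate}

\subsection{Permutation groups}

\begin{lem}\label{lem:perm}
 Let $X$ be a transitive permutation group on $\Omega$ of order divisible by
 $\ell$, and let $k\ge2$. Suppose that $X$ has at most $n$ singular irreducible
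 characters, and at most $n$ singular orbits on the colourings
 $\Omega\to\{0,\ldots,k-1\}$. Then $k\prec n$, and there is a block of
 imprimitivity $\Delta$, with $|\Delta|\prec n$, such that $X$ induces an
 $\ell'$-group on the set of translates of $\Delta$.
\end{lem}

\begin{proof}
Choose a minimal block $\Delta$ with the last property, possibly
$\Delta=\Omega$. Then $|\Delta|>1$. Let $\Gamma\subset\Delta$ be a maximal
proper block, and let $Y$ be the primitive group induced by $X_\Delta$ on the
$t$ translates of $\Gamma$ inside $\Delta$. By minimality, $\ell$ divides
$|Y|$. Two non-zero colourings supported on $\Delta$ can only be conjugate by
elements of $X_\Delta$.

Suppose that $Y\ge\fA_t$ with $t\ge5$. The kernel of $X$ on the translates of
$\Delta$ has $\ell'$-index, so its image in $Y$ contains $\fA_t$. Thus $\fA_t$
is a composition factor of $X$, and $t\prec n$ by~$(*)$. Suppose next that
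$Y\not\ge\fA_t$ and $t$ is large. Then at least half of all subsets have
trivial stabiliser in $Y$ \cite{Cam}, and $|Y|<50t^{\sqrt t}$ \cite{Mar}. So
$n\ge2^{t-1}/|Y|\ge t$. In all cases $t\prec n$.

A subset of $\Delta$ meeting the $t$ translates of $\Gamma$ in non-empty sets
of distinct sizes has orbit length divisible by $|Y|$. Hence
$\binom{|\Gamma|}{t}\le n$, so $|\Gamma|\le n+t$ and $|\Delta|\prec n$.
Likewise, giving distinct non-zero colours to the points of $\Delta$ and
colour $0$ to all other points shows that $k-1\le n+|\Delta|$.
\end{proof}

\subsection{Primitive linear groups}
The next proof combines the usual description of primitive linear groups with
estimates for fixed spaces in the manner of \cite{HLS}.

\begin{lem}\label{lem:prim}
 Let $W$ be a finite $\FF_\ell$-space and $L\le\GL(W)$ an irreducible primitive
 group of order divisible by $\ell$. Let $F\subseteq\End(W)$ be maximal among
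 the fields normalised by $L$. Suppose that
 \begin{enumerate}
  \item[\rm(1)] $L$ has at most $n$ singular orbits on $W$, where $n\ge1$, and
  \item[\rm(2)] each component of $L$ of type $\fA_m$ with $m\ge\ell$ has
   $m\le n$, and each component of Lie type in characteristic $\ell$ has rank
   at most $n$.
 \end{enumerate}
 Then $\dim_FW\prec n$.
\end{lem}

\begin{proof}
Put $r=|F|$, $d=\dim_FW\ge2$, $L_0=C_L(F)$ and $Z=L\cap F^\times$. We let
$\Lambda=C(n\log d)^C$, with $C$ large enough for the estimates below.

Let $N\unlhd L$ with $N\le L_0$. By primitivity $NF^\times$ acts homogeneously,
so it spans a simple algebra. By maximality, the centre of this algebra is $F$.
Thus $W$ is a multiple of an absolutely irreducible $FN$-module, and $N\le Z$
if $N$ is abelian. By P.~Hall's theorem on groups of symplectic type, for each
prime $s$ the group $O_s(L_0)$ is elementary abelian of some order $e_s^2$
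modulo its centre. Let $S_1,\ldots,S_b$ be the components of $L$. They lie in
$L_0$. Let $d_j\ge2$ be the dimension of an irreducible $FS_j$-submodule of
$W$. Then $\prod e_s\prod d_j\le d$, and so $b\le\log d$.

Call $S_j$ \emph{large} if it is of type $\fA_m$ with
$m>\max\{n,\log d,100\}$. In that case $m<\ell$ by~(2). Let $E$ be the product
of the large components, and fix $x\in L$ of order $\ell$. If $E\ne1$ then
$b<\ell$, so $x$ normalises, and hence centralises, each large component.

We claim that $|E|\le|W|^{0.52}$. A large component of degree $m_j$ has
$d_j\ge m_j-2$ \cite[Prop.~5.3.7]{KL} and order at most $\ell^{m_j}$. So
$|E|\le\ell^{1.03\,d_E}$, where $d_E$ is the product of these $d_j$. If
$x\in L_0$, then $x$ is a non-scalar element centralising $E$, so $d\ge2d_E$.
If $x\notin L_0$, then $r\ge\ell^\ell$. The claim follows in both cases.

Now let $S_j$ not be large. If it is of Lie type over $\FF_q$ in characteristic
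$\ell$, then $q\le r^{C\log d_j}$ by Steinberg's tensor product theorem
\cite[5.4.6, 5.4.7]{KL}. So $|\Aut(S_j)|\le r^{Cn^2\log d}$. Moreover $S_j$ is
generated by at most $Cn$ conjugates of any non-central element \cite{GS}.
In all other cases $\log|\Aut(S_j)|\le C(n\log d)^C$; for groups of Lie type
this follows from the bounds in \cite{LS}. Then the number of conjugates needed
to generate $S_j$ is bounded in the same way.

The group $L_0/Z$ acts faithfully on $F^*(L_0)$ and centralises $Z$. It induces
at most $e_s^{C\log e_s}$ automorphisms on $O_s(L_0)$. Since also
$|L:L_0||Z|\le r^2$, we obtain
$$|L:C_L(x)|\le|L:E|\le r^\Lambda .$$

Next we show that $|C_W(x)|\le r^{d-d/\Lambda}$. If $x\notin L_0$, then
$|C_W(x)|\le r^{d/2}$. If $x\in L_0$, then $x$ fails to centralise some
$O_s(L_0)$, or some $S_j$ which is not large. In the first case a single or
double commutator with elements of $O_s(L_0)$ is a scalar different from $1$.
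It is a product of at most four conjugates of $x^{\pm1}$, so $C_W(x)$ has
codimension at least $d/4$. In the second case some $[[x,g],h]$ with
$g,h\in S_j$ is a non-central element of $S_j$. So $S_j$ lies in a group
generated by at most $\Lambda$ conjugates of $x$. As $C_W(S_j)=0$, the
assertion follows.

Each vector in a non-singular orbit is fixed by a conjugate of $x$. If
$d\ge2\Lambda^2$, there are at most $r^{\Lambda+d-d/\Lambda}\le|W|/2$ such
vectors, and then
$$n\ge\frac{|W|}{2|L|}\ge\tfrac12\,r^{0.48d-\Lambda}.$$
In either case $d\le C(n\log d)^C$, whence $d\prec n$.
\end{proof}

\subsection{Field automorphisms}

\begin{lem}\label{lem:galois}
 Let $r$ be a power of $\ell$, and let $M\le\GaL_d(r)$ be such that
 $M_0=M\cap\GL_d(r)$ is completely reducible. Suppose that $M$ has at most $N$
 singular irreducible characters and at most $N$ singular orbits on $\FF_r^d$,
 where $N\ge1$. Then $|M:M_0|_\ell\le Cd^5\log(2N)$.
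\end{lem}

\begin{proof}
Let $u=|M:M_0|_\ell$, and suppose that $u>Cd^5\log(2N)$ with $C$ large. Note
that $u\le|M:M_0|\le\log r$. Let the $\ell$-element $\sigma$ generate the Sylow
$\ell$-subgroup of the cyclic group $M/M_0$. A character of $M_0$ which is not
$\sigma$-stable lies below a singular character of $M$. So there are at most
$N\log r$ such characters, and as many classes which are not $\sigma$-stable.
By Lemma~\ref{lem:field}, all eigenvalues of elements of $M_0$ have order at
most
$$J=\max\{r^{d/u},\,2(d!\,N\log r)^2\}.$$

There are at most $J^2$ such roots of unity. So on an absolutely irreducible
constituent of degree $\delta$, the trace takes at most $J^{2\delta}$ values.
By Burnside's argument, an element of the image is determined by the traces of
its products with $\delta^2$ fixed elements. Thus $|M_0|\le J^{2d^3}$, and our
assumption on $u$ yields $|M|\le r^{1/4}$.

The element $\sigma$ fixes at most $r^{d/u}$ vectors. Hence at most
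$r^{1/4+d/u}\le r^d/2$ vectors lie in non-singular orbits. This gives
$N\ge r^{d-1/4}/2$, contrary to $\log r\ge u>C\log(2N)$.
\end{proof}

\section{The class of a Sylow subgroup}\label{sec:proof}

Let $D$ be a Sylow $\ell$-subgroup of $G$ and $n=k_+(G)$. We use the following
remark twice.

\begin{lem}\label{lem:induce}
 Let $Q=Q_1\times\cdots\times Q_t$, and let $D$ act on $Q$, permuting the
 factors in orbits of length at most $u$. Suppose that each $Q_i$ has an
 $N_D(Q_i)$-stable normal series of length at most $c$, whose factors are
 elementary abelian $\ell$-groups centralised by $N_D(Q_i)$. Then
 $[Q,{}_{uc}D]=1$.
\end{lem}

\begin{proof}
Transport one such series along each orbit. This gives a $D$-stable series of
$Q$ of length at most $c$, whose factors are direct sums of permutation modules
of dimension at most $u$.
\end{proof}

\begin{prop}\label{prop:nonab}
 Let $K$ be a non-abelian minimal normal subgroup of $G$. Then there is
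 $c\prec n$ such that $[D\cap K,{}_cD]=1$ and $[D,D]\cap K$ has exponent at
 most $\ell^c$.
\end{prop}

\begin{proof}
Write $K=S_1\times\cdots\times S_t$ with $S_i\cong S$ simple. We may assume
that $\ell$ divides $|S|$. Let $A=N_G(S_1)/C_G(S_1)$. Applying
Lemma~\ref{lem:cover}(a) to the characters $\theta\times1\times\cdots\times1$
gives $n(A)\le n$. So $c(A)\prec n$ by Theorem~\ref{thm:simple}. This finishes
the proof if $D$ normalises each $S_i$.

Otherwise, the group $X$ induced on $\{S_1,\ldots,S_t\}$ has order divisible by
$\ell$. The kernel of this action contains $C_G(D\cap K)$. So $X$ has at most
$n$ singular characters, by Lemma~\ref{lem:cover}(b). Let $k\ge2$ be the number
of $A$-orbits on $\Irr(B_0(S))$. Recording the orbit of each factor maps
$\Irr(B_0(K))$ equivariantly onto the set of colourings with $k$ colours. So
$X$ has at most $n$ singular orbits on these.

By Lemma~\ref{lem:perm}, $k\prec n$ and the $D$-orbits on the factors have
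length $u\prec n$. By Lemma~\ref{lem:cover}(d), $Q_i=D\cap S_i$ has exponent
less than $\ell^k$. Refining the series $[Q_i,{}_jN_D(Q_i)]$ to one with
elementary abelian factors, we conclude from Lemma~\ref{lem:induce} that
$c=uk\,c(A)$ will do.
\end{proof}

\begin{prop}\label{prop:ab}
 Let $V$ be a minimal normal $\ell$-subgroup of $G$. Then $[V,{}_cD]=1$ for
 some $c\prec n$.
\end{prop}

\begin{proof}
Let $H=G/C_G(V)$. We may assume that $\ell$ divides $|H|$, and we may replace
$V$ by the dual module $V^*=\Irr(V)$, which has the same Loewy length over $D$.
By Lemma~\ref{lem:good}, $H$ has at most $n$ singular characters and at most
$n$ bad orbits on $V^*$. Singular orbits are bad.

Let $V^*=W_1\oplus\cdots\oplus W_t$ be a decomposition permuted by $H$, with
$t\ge1$ maximal. Let $K$ be the kernel of the action on the summands and
$X=H/K$. The stabiliser of $W=W_1$ induces an irreducible primitive group $L$
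on $W$, with at most $n$ singular orbits. Let $F$, $L_0$ and $d=\dim_FW$ be as
in Lemma~\ref{lem:prim}. Over any $\ell$-subgroup of $L$, the module $W$ has
Loewy length at most $d\,|L:L_0|_\ell$. By Lemma~\ref{lem:induce} it therefore
suffices to bound the lengths of the $D$-orbits on the summands and, when
$\ell$ divides $|L|$, to show that $d\prec n$ and $|L:L_0|_\ell\prec n$.

\emph{Case 1: $\ell$ divides $|K|$.} We first show that $t\le2n$, using the
uniqueness of Sylow subgroups in stabilisers (compare \cite{Cas}). A Sylow
$\ell$-subgroup of $K$ acts non-trivially on each $W_i$, because
$1\ne O^{\ell'}(K)\unlhd H$. Suppose that, for some $0\le s<t$, all vectors
with $s$ or $s+1$ non-zero components are good. Let $\la$ have $s$ non-zero
components. Then $K_\la$ contains exactly one Sylow $\ell$-subgroup $R$ of $K$.
Choose $j$ outside the support of $\la$, and $\mu\in W_j$ not fixed by $R$. As
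$\la+\mu$ is good, $K_{\la+\mu}=K_\la\cap K_\mu$ contains a Sylow
$\ell$-subgroup of $K$. This must be $R$, a contradiction. So one of any two
consecutive support sizes occurs for a bad vector, and $t\le2n$.

Let $M\unlhd L$ be the image of $K$, so $|L:M|\le t!$. The simple quotient of a
component of $L$ is either a composition factor of $M$, and so of $H$, or has
order at most $t!$. By~$(*)$, the hypotheses of Lemma~\ref{lem:prim} hold with
some $n'\prec n$ in place of $n$. Hence $d\prec n$.

The group $M$ has at most $n\cdot t!$ singular characters and at most
$n\cdot t!$ singular orbits on $W$. Also $M\cap L_0$ is completely reducible,
being normal in $L$. Lemma~\ref{lem:galois} gives $|M:M\cap L_0|_\ell\prec n$.
Since $L/L_0$ is cyclic and $\ell$-elements of $\fS_t$ have order at most $t$,
we get $|L:L_0|_\ell\le t\,|M:M\cap L_0|_\ell\prec n$.

\emph{Case 2: $K$ is an $\ell'$-group.} Then $\ell$ divides $|X|$. Passing from
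vectors to their supports shows that $X$ has at most $n$ singular orbits on
subsets. Let $\Delta$ be given by Lemma~\ref{lem:perm} with $k=2$. The
$D$-orbits on the summands have length at most $|\Delta|\prec n$. A Sylow
$\ell$-subgroup of $H$ permutes the summands faithfully, so has exponent at
most $|\Delta|$. Therefore $|L:L_0|_\ell\le|\Delta|$. Finally, every simple
section of $H$ of order divisible by $\ell$ is a section of $\fS_{|\Delta|}$.
So if $\ell$ divides $|L|$, Lemma~\ref{lem:prim} applies again and gives
$d\prec n$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $D$ is non-abelian. Take a chief series
$1=N_0<\cdots<N_s=G$, and let $j$ be maximal such that $G/N_j$ has non-abelian
Sylow $\ell$-subgroups. Then $[D,D]\le N_{j+1}$. By Proposition~\ref{prop:GW},
$N_j$ contains at most $n$ classes of $\ell$-elements of $G$. So $D\cap N_j$
has exponent at most $\ell^{n-1}$. Also, at most $n$ of the factors
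$N_{i+1}/N_i$ with $i\le j$ have order divisible by $\ell$.

Since $k_+(G/N_i)\le n$, Propositions~\ref{prop:nonab} and~\ref{prop:ab} apply
to each $G/N_i$. They give $c\prec n$ such that
$$[D\cap N_{i+1},{}_cD]\le N_i\quad\text{for all }i,$$
and such that $[D,D]N_j/N_j$ has exponent at most $\ell^c$. Thus $D$ has class
at most $1+nc$, and $[D,D]$ has exponent at most $\ell^{c+n-1}$. This proves
(a) and~(b). Part~(c) follows, since a nilpotent group of class $m$ has derived
length at most $1+\log m$.
\end{proof}

\end{document}
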